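\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\def\Rnum{\mathbb{R}}
\def\Cnum{\mathbb{C}}
\def\Hnum{\mathbb{H}}
\def\Onum{\mathbb{O}}
\def\Knum{\mathbb{K}}
\def\Anum{\mathbb{A}}
\def\Mink{\Rnum^{n-1,1}}
\def\pos{{\vec\gamma}}
\def\cone{{\mathcal C}}
\def\Rop{{\mathcal R}}
\def\Hop{{\mathcal H}}
\def\mk{\mathfrak}
\def\Spin{{\rm Spin}}
\def\secref#1{Sec.~\ref{#1}}
\def\thmref#1{Theorem~\ref{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Burgers hierarchies from null curve flows\\ in $n$-dimensional Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flows of null curves are known to produce Burgers' equation in 2-dimensional
Minkowski space and a two-component version of it in 3 dimensions.
Multi-component versions have been predicted in all higher dimensions $n$.
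This prediction is shown to hold if a preferred null direction is allowed,
while its Lorentz invariant form singles out $n=3,4,6,10$.
In these four dimensions, invariant Burgers hierarchies with $2(n-2)$ components
are obtained from null curves that carry a real, complex, quaternionic,
or octonionic spinor.
Three converse results are proved.
For $n\geq4$, a null curve without extra data has no invariant semilinear flow
of order two or more.
Among curves of any causal type carrying any kind of frame,
the spinor flows are, locally and up to lower weight terms,
the only invariant symmetry-integrable flows of Burgers type.
In every other dimension $n\geq3$, no rational Lorentz covariant Cole--Hopf
substitution exists, whatever its order and its number of fields.
\end{abstract}

\maketitle

\section{\large Introduction}

Many integrable equations describe the motion of a curve that does not stretch.
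The standard examples come from Euclidean geometry,
where the mKdV equation governs the curvature of a moving plane curve \cite{GolPet}
and the NLS equation governs the Hasimoto variable of a vortex filament \cite{Has}.
In both examples a recursion operator can be read off from
the structure equations of a moving frame.

Alkan and Anco \cite{AlkAnc} carried this method over to
Minkowski space in 2 and 3 dimensions.
For null curves in the plane they found that flows preserving
the null condition and the curve parameter give the Burgers hierarchy,
together with its Cole--Hopf transformation.
They predicted that null curves in dimensions $n\geq4$ would give
multi-component Burgers equations with hierarchies of symmetries.
K\"u\c{c}\"ukarslan Y\"uzba\c{s}{\i} and Anco \cite{YuzAnc}
then obtained a two-component hierarchy for $n=3$
and restated the prediction for $n\geq4$, where to our knowledge it has remained open.
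(The flows are called inelastic in \cite{AlkAnc}, as they will be here.
They are called elastic in \cite{YuzAnc} because the pseudo-arclength changes.)

In this paper the problem is treated in all dimensions.
The answer depends on whether the flows must be Lorentz invariant,
as the planar flows are.
The sections are arranged as follows.

In \secref{nullflows},
the frame of \cite{YuzAnc} is extended to every $n$.
It gives $(n-1)$-component Burgers hierarchies
with a recursion operator and a Cole--Hopf transformation (\thmref{alldim}).
This step is a direct generalization,
but the resulting flows depend on a fixed null direction.
For $n\geq4$ we prove that no other construction can remove this dependence:
null curves have no Lorentz invariant semilinear flow of any order $m\geq2$
(\thmref{unframed}).
The second-order case is closely related to the known absence of
an invariant connection on the light cone \cite{FigGraPro}.
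Flows of KdV type, which preserve the pseudo-arclength and exclude straight null lines,
have been studied in \cite{MusNic,AndMar,AmoGimLuc}.

In \secref{spinorflows},
Lorentz invariance is achieved for $n=3,4,6,10$
by writing the tangent vector as the square of a spinor (\thmref{spinorhierarchy}).
The flows differ from the Burgers flows of \cite{YuzAnc} even when $n=3$.
The spinor description of null vectors is classical \cite{Sud,BenCed,BaeHue},
and the equations obtained are reductions of the matrix Burgers hierarchy
\cite{LevRagBru}.
What is new is their realization by invariant curve flows.

In \secref{framedflows},
we allow curves of any causal type with any full or partial frame.
Our main result (\thmref{classification}) is that
an invariant flow of Burgers type with a nondegenerate higher symmetry
exists only for null curves in dimensions $n=3,4,6,10$,
and that the frame must locally be a spinor.
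The proof builds on the link between integrable systems and affine connections
developed by Svinolupov and Sokolov \cite{Svi,Sok},
and on the link between invariant flat connections and
representations with an open orbit (see \cite{Aga,SatKim}).

In \secref{colehopf},
the auxiliary fields are no longer required to form a frame.
We prove that a rational covariant Cole--Hopf substitution,
of any order and with any number of fields,
exists in exactly the same four dimensions (\thmref{substitution}).
The use of binary codes in the proof is adapted from
Reichstein and Youssin \cite{ReiYou}.
The exceptional role of $n=10$ has a counterpart in Pfister's theorem that
10-dimensional quadratic forms in $I^3$ are isotropic (see \cite{Tot}).

Open questions are listed in \secref{conclude}.

\section{Null curve flows and integrable systems in $\Mink$}
\label{nullflows}

Throughout, $n=d+2\geq3$, and $\eta$ is the metric of $\Mink$.
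Fix future null vectors $k,\ell$ with $\eta(k,\ell)=-1$,
and an orthonormal basis $E_1,\ldots,E_d$ of their orthogonal complement $\Rnum^d$.
The future light cone, without its vertex, is denoted $\cone$.
Let $G$ be the connected spin group of $\Mink$, with Lie algebra $\mk g$.
Writing $(v\wedge v')z=\eta(v',z)v-\eta(v,z)v'$,
we define a boost and two families of null rotations,
\begin{equation}
B=\ell\wedge k,\quad N^+_y=k\wedge y,\quad N^-_y=\ell\wedge y,\qquad y\in\Rnum^d .
\end{equation}
Then $\mk g=\mk n^-\oplus\mk{so}(d)\oplus\Rnum B\oplus\mk n^+$,
where $\mk n^\pm=\{N^\pm_y\}$, and
\begin{equation}\label{brackets}
[B,N_y^\pm]=\pm N_y^\pm,\quad [N^+_y,N^-_y]=|y|^2B,\quad [B,\mk{so}(d)]=0 .
\end{equation}
A vector annihilated by $\mk n^+$ is a multiple of $k$.
The stabilizer of the line $\Rnum\ell$ is the maximal subalgebra
$\mk{sim}(d)=\mk n^-\oplus\mk{so}(d)\oplus\Rnum B$.

An \emph{inelastic null curve flow} is an evolution equation for
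the tangent vector $T=\pos_x\in\cone$.
The curve is recovered from $T$ up to a translation.
The flow is \emph{Lorentz invariant} if it commutes with the action of $\mk g$.
All flows are considered locally, and $z_{(j)}$ denotes $D_x^jz$.

\subsection{Null curves and parallel frames}
Wherever $T$ is not parallel to $\ell$, it has the unique form
\begin{equation}\label{Tcoords}
T=\rho\,(k+y+\tfrac12|y|^2\ell),\qquad \rho>0,\quad y\in\Rnum^d .
\end{equation}
The vectors $e_+=T$, $e_-=\ell/\rho$, $e_i=E_i+y_i\ell$ form a null frame.
Fix a constant $\alpha\neq0$ and put $\rho=a^\alpha$.
Differentiation of the frame gives
\begin{equation}
e_{+x}=\alpha u\,e_++\textstyle\sum_i q_ie_i,\quad
e_{ix}=q_ie_-,\quad
e_{-x}=-\alpha u\,e_-,
\end{equation}
where $u=a_x/a$ and $q=a^\alpha y_x$.
For $d=1$ this is the gauge used in \cite{YuzAnc}.

\subsection{Inelastic flow equations}
A flow is specified by $T_t=\alpha w_0e_++\sum_i w_ie_i$,
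where $w_0=a_t/a$ and $w=a^\alpha y_t$.
Equality of the mixed derivatives of $a$ and $y$ gives the structure equations
\begin{equation}\label{structeq}
\begin{pmatrix}u\\q\end{pmatrix}_t=\Hop\begin{pmatrix}w_0\\w\end{pmatrix},\qquad
\Hop=\begin{pmatrix}D_x&0\\ \alpha q&D_x-\alpha u\end{pmatrix}.
\end{equation}
Conversely, a solution of \eqref{structeq} determines $a$ and $y$ by quadratures.

Now put $b=ay$ and use $(a,b)$ as coordinates on $\cone$.
The flow has the components $a_t=w_0a$ and $b_t=ay_t+w_0ay$.
If $D_x$ is applied to both components,
then $w_0$ is replaced by $w_{0x}+uw_0$,
and $y_t$ is replaced by $y_{tx}+uy_t+w_0y_x$.
So the operator $D_x$ on flows of $(a,b)$ acts on $(w_0,w)$ as
\begin{equation}\label{Rop}
\Rop=\begin{pmatrix}D_x+u&0\\ q&D_x+(1-\alpha)u\end{pmatrix}.
\end{equation}
It is hereditary because it has constant coefficients in the coordinates $(a,b)$.
The generator of $x$-translations is $(w_0,w)=(u,q)$.

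The algebra $\mk{sim}(d)$ acts linearly in these coordinates.
Indeed, $N^-_c$ gives $\delta b=ca$, the algebra $\mk{so}(d)$ rotates $b$, and $B$ gives
\begin{equation}\label{boostweights}
\delta a=\alpha^{-1}a,\qquad \delta b=(\alpha^{-1}-1)b .
\end{equation}
This establishes the predicted structure in every dimension.

\begin{thm}\label{alldim}
For every $n\geq3$ and $\alpha\neq0$,
the hereditary operator \eqref{Rop} generates
a hierarchy of commuting $(n-1)$-component flows
\begin{equation}\label{hierarchy1}
\begin{pmatrix}u\\q\end{pmatrix}_t=\Hop\Rop^m\begin{pmatrix}u\\q\end{pmatrix},
\qquad m=1,2,\ldots .
\end{equation}
These are the images of the linear flows $(a,b)_t=D_x^{m+1}(a,b)$
under the Cole--Hopf transformation $u=a_x/a$, $q=a^\alpha(b/a)_x$.
Each is induced by an inelastic null curve flow that is invariant under $\mk{sim}(d)$.
\end{thm}

The $+1$ flow ($m=1$) has $w_0=u_x+u^2$ and $w=q_x+(2-\alpha)uq$,
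which gives the Burgers system
\begin{equation}
u_t=u_{xx}+2uu_x,\qquad
q_t=q_{xx}+2(1-\alpha)uq_x+\big(2u_x+\alpha(\alpha-1)u^2\big)q .
\end{equation}
Setting $q=0$ returns the equation of \cite{AlkAnc}.
For $d=1$ and $\alpha=1$, the Cole--Hopf transformation is that of \cite{YuzAnc}.

\subsection{Lorentz invariance}
If the $+1$ flow is Lorentz invariant, then $\mk g$ acts affinely on $(a,b)$.
The linear parts are traceless because $\mk g$ is semisimple.
When $d=1$, equation \eqref{boostweights} therefore forces $\alpha=2$,
and this case will be seen to be invariant in \secref{spinorflows}.
When $d\geq2$ there is an obstruction which applies to all flows, integrable or not.

Let $d\geq2$, and let $T_t=F(T,T_x,\ldots,T_{(r)})$ be a Lorentz invariant flow,
with $F$ smooth near the jet of the straight null line $T\equiv k$.
The value of $F$ at this jet is annihilated by $\mk n^+$, so it equals $c_0k$.
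After subtracting the invariant flow $c_0T$,
we may assume by invariance that $F$ vanishes on all nearby constant $T$.

The linearization of $F$ at $T\equiv k$ is a polynomial in $D_x$ with no constant term.
Its coefficients are endomorphisms $A$ of $k^\perp=\Rnum k\oplus\Rnum^d$
that commute with $\mk n^+\oplus\mk{so}(d)$.
Each such $A$ is a scalar.
To see this, note that $Ak=\lambda k$ for some $\lambda$,
and write $Az=A'z+\varphi(z)k$ for $z\in\Rnum^d$.
Since $N^+_yz=(y\cdot z)k$, commutation with $\mk n^+$ gives $A'=\lambda$.
Commutation with $\mk{so}(d)$ gives $\varphi=0$, because $d\geq2$.
So the linearization is $p(D_x)$ for a scalar polynomial $p$ with $p(0)=0$.

The $\Mink$-valued function $\Delta=F-p(D_x)T$ is equivariant,
and it vanishes together with its differential at the jet of $T\equiv k$.
Its second-order part $\Delta_2$ is therefore a well-defined
$\mk n^+$-equivariant quadratic map on jets of $k^\perp$-valued functions.
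We evaluate $\Delta$ on the curves
\begin{equation}
T=k+\epsilon f(x)E_1+\tfrac12\epsilon^2f(x)^2\ell\in\cone ,
\end{equation}
which gives $\Delta=\epsilon^2\Delta_2(fE_1)+O(\epsilon^3)$.
The null rotation $N^+_{E_2}$ annihilates $fE_1$,
and so it annihilates $\Delta_2(fE_1)$.
This implies $\eta(\Delta_2(fE_1),k)=0$, whence $\eta(\Delta,T)=O(\epsilon^3)$.
On the other hand, $F$ is tangent to $\cone$, so that
\begin{equation}
\eta(\Delta,T)=-\eta(p(D_x)T,T)
=\epsilon^2\big(\tfrac12p(D_x)(f^2)-f\,p(D_x)f\big).
\end{equation}
Taking $f=e^{\xi x}$, we get $p(2\xi)=2p(\xi)$. Hence $p$ is linear.

For flows of the form $T_t=T_{xx}+f(T,T_x)$,
smoothness at straight lines is not needed.
Choose a point in the domain of $f$ with $T_x$ not parallel to $T$,
and a unit vector $\nu$ orthogonal to $T$ and $T_x$, which exists since $d\geq2$.
The null rotation $T\wedge\nu$ annihilates $T$ and $T_x$.
By invariance it annihilates $f$, and so $\eta(T,f)=0$.
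But tangency to $\cone$ requires $\eta(T,f)=-\eta(T,T_{xx})=\eta(T_x,T_x)>0$.

We have proved the following result.

\begin{thm}\label{unframed}
Let $n\geq4$.
\begin{enumerate}
\item[(i)]
A Lorentz invariant null curve flow that is smooth near a straight null line
$T\equiv{\rm const}$ has the linearization $c_0+c_1D_x$ there,
with scalars $c_0,c_1$.
In particular, no flow $T_t=L(T)T_{(m)}+f(T,\ldots,T_{(m-1)})$
with $m\geq2$, $L\neq0$, and $f$ polynomial in the derivatives
is Lorentz invariant.
\item[(ii)]
No null curve flow $T_t=T_{xx}+f(T,T_x)$,
defined on any open set of $1$-jets, is Lorentz invariant.
\end{enumerate}
\end{thm}

Thus, for $n\geq4$, the Lorentz symmetry of each flow in \thmref{alldim}
is exactly $\mk{sim}(d)$.
An invariant Burgers flow needs some data in addition to the curve.

\section{Spinor curve flows and integrable systems for $n=3,4,6,10$}
\label{spinorflows}

For $d=1,2,4,8$, identify $\Rnum^d$ with the normed division algebra
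$\Knum=\Rnum,\Cnum,\Hnum,\Onum$.
We use the following known facts \cite{Sud,BaeHue,Bry}.
The space $S=\Knum^2$ is a real spinor module of $G$, of dimension $2d$,
and $G$ is transitive on $S\setminus\{0\}$.
The quadratic map
\begin{equation}\label{J}
J(\psi)=|a|^2k+b\bar a+\tfrac12|b|^2\ell,\qquad\psi=(a,b)\in S,
\end{equation}
is equivariant and sends $S\setminus\{0\}$ onto $\cone$,
with spheres of dimension $d-1$ as fibers.
The action of $G$ commutes with right multiplication by the associative algebra
$\Anum=\Rnum,\Cnum,\Hnum,\Rnum$, respectively,
over which $S$ has dimension $r=2,2,2,16$.
For $n=6,10$ there are two chiralities, exchanged by a reflection,
and $S$ denotes either one.
The polarization of $J$ is written $J(\psi,\chi)$, so $J(\psi,\psi)=J(\psi)$.

\subsection{Spinor frames}
A \emph{spinor frame} for a null curve is a function $\psi(x)\in S$ with $\pos_x=J(\psi)$.
For $n=3$ it is unique up to sign, so it carries no extra data.

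Suppose that $\Phi=(\psi,\psi_x,\ldots,\psi_{(r-1)})$ is a basis of $S$ over $\Anum$,
as is generically the case. Then
\begin{equation}\label{spinorCH}
\psi_{(r)}=\textstyle\sum_{j=0}^{r-1}\psi_{(j)}u_j,
\qquad\text{that is,}\qquad u=\Phi^{-1}\psi_{(r)}\in\Anum^r .
\end{equation}
The $u_j$ are local Lorentz invariants of the framed curve.
They have $2d$ real components,
and they determine $\psi$ up to a constant element of $GL(r,\Anum)$.
The Frenet equations are $\Phi_x=\Phi U$,
where $U$ has ones just below the diagonal, $u$ as its last column,
and zeros elsewhere.

\subsection{Inelastic flow equations}
Write a flow as $\psi_t=\Phi w$ with $w\in\Anum^r$.
Then $D_x^j\psi_t=\Phi\Rop^jw$, where now $\Rop=D_x+U$.
As before, $\Rop$ is hereditary because it represents $D_x$ in linear coordinates.
The $t$-derivative of \eqref{spinorCH} gives
\begin{equation}
u_t=\Hop(w),\qquad
\Hop(w)=\Rop^rw-\textstyle\sum_{j=0}^{r-1}(\Rop^jw)u_j .
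\end{equation}
This is the compatibility condition of the linear system
$\Phi_x=\Phi U$, $\Phi_t=\Phi W$, with $W=(w,\Rop w,\ldots,\Rop^{r-1}w)$.
So each of its solutions comes from a flow of $\psi$.
With $\iota=(1,0,\ldots,0)^{\rm T}$, we have $\psi_{(j)}=\Phi\Rop^j\iota$.
Since $G$ acts linearly on $S$, we obtain the next result.

\begin{thm}\label{spinorhierarchy}
For $n=3,4,6,10$, the linear flows $\psi_t=D_x^{m+1}\psi$, $m=1,2,\ldots$,
are commuting Lorentz invariant flows of null curves with a spinor frame.
The Cole--Hopf transformation \eqref{spinorCH} maps them onto
the hierarchy of polynomial flows
\begin{equation}\label{hierarchy2}
u_t=\Hop(\Rop^{m+1}\iota)
\end{equation}
for $2(n-2)$ real Lorentz invariants,
generated by the hereditary operator $\Rop=D_x+U$.
\end{thm}

For the $+1$ flow, $W=U_x+U^2$,
and so $U_t=W_x+[U,W]=U_{xx}+2UU_x$.
The last column of this equation is the Burgers system
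\begin{equation}
u_{j\,t}=u_{j\,xx}+2u_{j-1\,x}+2u_ju_{r-1\,x},
\qquad j=0,\ldots,r-1,\quad u_{-1}=0 .
\end{equation}
When $n=3$, formula \eqref{J} is the same as \eqref{Tcoords} with $\alpha=2$,
which confirms the invariance claimed in \secref{nullflows}.

The variational structure of the planar hierarchy also persists.
A future unit timelike vector $\tau$ defines a Euclidean norm
$\|\psi\|^2=-\eta(J(\psi),\tau)$ on $S$.
In terms of $\mk H^{(l)}=\tfrac12\int\|\psi_{(l)}\|^2dx$,
the flow $m=2l-1$ has the gradient form $\psi_t=(-1)^l\delta\mk H^{(l)}/\delta\psi$,
and the flow $m=2l$ has the Hamiltonian form
$\psi_t=(-1)^lD_x\,\delta\mk H^{(l)}/\delta\psi$.

The motion of the curve follows from $\pos_{tx}=2J(\psi,\psi_{(m+1)})$
and the telescoping identity
\begin{equation}
D_x\sum_{j=0}^{s}(-1)^jJ(\psi_{(j)},\psi_{(m-j)})
=J(\psi,\psi_{(m+1)})+(-1)^sJ(\psi_{(s+1)},\psi_{(m-s)}) .
\end{equation}

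\begin{prop}
Up to a time-dependent translation,
the $+m$ flow in \thmref{spinorhierarchy} moves the null curve by
\begin{equation}
\pos_t=\begin{cases}
\sum_{j=0}^{m}(-1)^jJ(\psi_{(j)},\psi_{(m-j)}), & m=2l,\\[4pt]
2\sum_{j=0}^{l-1}(-1)^jJ(\psi_{(j)},\psi_{(m-j)})+2(-1)^lD_x^{-1}J(\psi_{(l)}), & m=2l-1 .
\end{cases}
\end{equation}
\end{prop}

The first two flows are $\pos_t=\pos_{xx}-2D_x^{-1}J(\psi_x)$
and $\pos_t=\pos_{xxx}-3J(\psi_x)$.
They extend the heat map and Airy map equations of \cite{AlkAnc}.

\section{Framed curve flows of Burgers type in $\Mink$}
\label{framedflows}

Let $M$ be a homogeneous space of $G$ with $\dim M>0$.
A \emph{framed curve} is a curve $z(x)\in M$,
and its tangent vector is $\pos_x=T(z)$ for an equivariant map $T:M\to\Mink$.
Taking $M$ to be $\cone$ or a unit hyperboloid gives
null, timelike, or spacelike curves without a frame.
Taking $M=G$ gives a full frame,
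and the intermediate quotients give all partial frames.

The \emph{weight} of a monomial in $z_x,z_{xx},\ldots$
is its total number of $x$-derivatives.
A flow on $M$ is \emph{semilinear of order $m$} if it has the form
$z_t=L(z)z_{(m)}+f$,
where $f$ is a polynomial in $z_x,\ldots,z_{(m-1)}$ of weight at most $m$
with smooth coefficients depending on $z$.
It is \emph{nondegenerate} if $L$ is invertible,
and it is of \emph{Burgers type} if $m=2$ and $L=1$.
These notions do not depend on the coordinates.
A \emph{nondegenerate higher symmetry} is
a commuting nondegenerate semilinear flow of order $m\geq3$,
which need not be Lorentz invariant.

The part of highest weight in a flow of Burgers type is
\begin{equation}\label{topweight}
F=z_{xx}+\Gamma(z)(z_x,z_x) .
\end{equation}
Under a change of coordinates, the symmetric coefficient $\Gamma$ transforms as
a torsion-free affine connection.
If the flow is Lorentz invariant, then so is this connection.

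\subsection{Symmetries and curvature}
We first show that a higher symmetry forces the curvature to vanish.
Conditions of this kind belong to the theory in \cite{Svi,Sok}.
Since the order of the symmetry is arbitrary here,
we give a proof, using the symbolic method \cite{SanWan}.

Let $Z$ be the weight $m$ part of a nondegenerate higher symmetry.
Weights add under the bracket $[P,Q]=Q'[P]-P'[Q]$, and so $[F,Z]=0$.
Given any point of $M$, choose coordinates centered there with $\Gamma(0)=0$.
Expansion by total degree in $z$ and its derivatives gives
\begin{equation}
F=z_{xx}+F_3+\cdots,\qquad Z=Lz_{(m)}+Z_2+Z_3+\cdots .
\end{equation}
Here $L=L(0)$ and $F_3=\Gamma'(z;z_x,z_x)$,
with $\Gamma'$ the derivative of $\Gamma$ at $0$.
The cubic terms in $[F,Z]=0$ are
\begin{equation}\label{cubic}
[z_{xx},Z_3]+[F_3,Lz_{(m)}]=0 .
\end{equation}

The symbol $\hat P(\xi)(v_1,v_2,v_3)$ of a cubic differential polynomial $P$
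is obtained by substituting $z=\sum_j\epsilon_jv_je^{\xi_jx}$
and taking the coefficient of $\epsilon_1\epsilon_2\epsilon_3e^{(\xi_1+\xi_2+\xi_3)x}$.
In particular,
\begin{equation}\label{F3symbol}
\tfrac12\hat F_3=\xi_2\xi_3\Gamma'(v_1;v_2,v_3)+\xi_1\xi_3\Gamma'(v_2;v_1,v_3)
+\xi_1\xi_2\Gamma'(v_3;v_1,v_2) .
\end{equation}
Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of $\xi$.
Equation \eqref{cubic} becomes
\begin{equation}\label{symboleq}
\big(\sigma_1^mL_0-\xi_1^mL_1-\xi_2^mL_2-\xi_3^mL_3\big)\hat F_3=2\sigma_2\hat Z_3 ,
\end{equation}
where $L_0$ applies $L$ to the value of a trilinear map,
and $L_j$ applies $L$ to its $j$th argument.

These four operators commute.
So the determinant of the operator in \eqref{symboleq} is a product of polynomials
$\lambda_0\sigma_1^m-\sum_j\lambda_j\xi_j^m$,
in which $\lambda_0,\ldots,\lambda_3$ are eigenvalues of $L$ and hence nonzero.
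Suppose one such factor vanishes on the cone $\sigma_2=0$ in $\Cnum^3$.
Evaluation at the three coordinate vectors shows that all four $\lambda$'s are equal.
Evaluation at $(2,2,-1)$ then gives $3^m=2^{m+1}+(-1)^m$, which is false for $m\geq3$.

Since the cone is irreducible, the determinant is nonzero on a dense subset of it.
By \eqref{symboleq}, $\hat F_3$ vanishes on the cone,
and therefore it is divisible by $\sigma_2$.
The three coefficients in \eqref{F3symbol} are thus equal.
So the curvature at the chosen point,
$\Gamma'(v_1;v_2,v_3)-\Gamma'(v_2;v_1,v_3)$, is zero.

\begin{prop}\label{flat}
If a flow of Burgers type has a nondegenerate higher symmetry,
then its connection $\Gamma$ is flat.
\end{prop}

\subsection{Invariant flat connections}
Now let $\Gamma$ be flat and invariant.
In affine coordinates near a point of $M$,
the algebra $\mk g$ acts by affine vector fields.
By Whitehead's lemma these fields have a common zero in the coordinate space,
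which we take as the origin.
Thus $M$ is locally identified with a neighborhood of a vector $v$
in a real $\mk g$-module $V\neq0$.
Transitivity says that
\begin{equation}\label{open}
\mk g\,v=V .
\end{equation}

We need three standard facts about a finite-dimensional real $\mk g$-module \cite{Kna}.
It integrates to $G$.
It is the sum of real eigenspaces $V_\lambda$ of $B$,
with $\dim V_\lambda=\dim V_{-\lambda}$.
It has an inner product in which $N^-_y$ is the adjoint of $N^+_y$.

By \eqref{open}, there is an $X\in\mk g$ with $Xv=v$.
The hyperbolic part $X_h$ in the Jordan decomposition of $X$ also satisfies $X_hv=v$.
Because $\mk g$ has real rank one, $X_h$ is conjugate to a positive multiple of $B$.
After moving $v$ and the base point by an element of $G$,
we may therefore assume that $v\in V_\lambda$ with $\lambda>0$.
Then \eqref{brackets} and \eqref{open} give
\begin{equation}
V=V_{\lambda-1}\oplus V_\lambda\oplus V_{\lambda+1},\qquad
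V_{\lambda-1}=\mk n^-v .
\end{equation}
Since $-\lambda$ is an eigenvalue, we must have $-\lambda=\lambda-1$, so $\lambda=\tfrac12$.
Since $-\tfrac32$ is not an eigenvalue, $V_{3/2}=0$.
Hence $V=V_{-1/2}\oplus V_{1/2}$, and $\mk n^+$ annihilates $V_{1/2}$.
For $\chi\in V_{1/2}$, it follows that
\begin{equation}\label{composition}
|N^-_y\chi|^2=\langle[N^+_y,N^-_y]\chi,\chi\rangle=\tfrac12|y|^2|\chi|^2 .
\end{equation}
In particular, $y\mapsto N^-_yv$ is a bijection from $\Rnum^d$ to $V_{-1/2}$,
and so $\dim V_{\pm1/2}=d$.
By \eqref{composition}, the map $(y,\chi)\mapsto\sqrt2N^-_y\chi$
is a bilinear map $\Rnum^d\times\Rnum^d\to\Rnum^d$ that multiplies norms.
Hurwitz's theorem \cite{Hur} states that such a map exists only for $d=1,2,4,8$.

It remains to identify $V$.
The eigenvalue of $B$ is the first of the standard coordinates of a weight of $\mk{so}(n,\Cnum)$.
By Weyl group symmetry, all coordinates of all weights of $V\otimes\Cnum$ are $\pm\tfrac12$.
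So $V\otimes\Cnum$ is a sum of spin or half-spin modules.
For $n=3,4,6,10$, these have complex dimension $2,2,4,16$,
and they are of real, complex, quaternionic, and real type, respectively.
Since $\dim V=2,4,8,16$, we conclude that $V\simeq S$.

Finally, the stabilizer of $v$ contains $\mk n^+$.
So $T(v)$ and $J(v)\neq0$ are both multiples of $k$,
and by equivariance $T$ is a constant multiple of $J$ near $v$.
Combined with Proposition~\ref{flat} and \thmref{spinorhierarchy},
this proves the main result.

\begin{thm}\label{classification}
Let $n\geq3$.
There is a homogeneous space $M$ of $G$, with $\dim M>0$,
carrying a Lorentz invariant flow of Burgers type
that has a nondegenerate higher symmetry,
if and only if $n=3,4,6,10$.
For any such flow:
\begin{enumerate}
\item[(i)] $M$ is locally equivariantly diffeomorphic to $S\setminus\{0\}$;
\item[(ii)] in the resulting coordinates $\psi$,
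the part of highest weight is $\psi_t=\psi_{xx}$;
\item[(iii)] every equivariant map $T:M\to\Mink$ is a constant multiple of $J(\psi)$.
\end{enumerate}
\end{thm}

By (iii), the underlying curves are never timelike or spacelike.
This is consistent with the heat flow found in \cite{AlkAnc}
for spacelike curves with a null principal normal (see also \cite{AmoGimLuc2}),
because those curves obey an additional differential constraint.

\section{Cole--Hopf transformations in $\Mink$}
\label{colehopf}

A null curve flow might still be linearized with the help of fields
that do not form a frame, or by a substitution that involves derivatives.
Let $V$ be any finite-dimensional real $G$-module.
By a \emph{covariant Cole--Hopf substitution} we mean a formula
\begin{equation}\label{Q}
\pos_x=Q(\psi,\psi_x,\ldots,\psi_{(s)}),\qquad\psi\in V,
\end{equation}
where $Q$ is equivariant, $Q\not\equiv0$, and $\eta(Q,Q)\equiv0$.
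Such a formula turns every invariant linear flow of $\psi$ into a motion of null curves.
We assume that $Q$ is either rational or analytic near the origin.
An example is $Q=J$.

\subsection{Reduction to polynomial maps}
Replacing $V$ by $V^{s+1}$, we may take $s=0$.
If $Q$ is analytic, let $P$ be its lowest nonzero Taylor term.
If $Q$ is rational, write $Q=P/f$ in lowest terms, with $f$ a scalar polynomial.
By uniqueness of this form, $f$ transforms under a character of $G$,
which is trivial because $G$ is connected and semisimple.
In both cases $P$ is a nonzero equivariant polynomial map with $\eta(P,P)\equiv0$.
It extends to a map $P:V\otimes\Cnum\to\Cnum^n$
that is equivariant under $\Spin(n,\Cnum)$.
We rule this out in two ranges of $n$.

\subsection{Dimensions $n\equiv1\pmod4$}
Let $\tau,f_1,\ldots,f_{n-1}$ be an orthonormal basis with $\tau$ timelike.
The Clifford product $\zeta=f_1\cdots f_{n-1}\in G$ fixes $\tau$ and negates every $f_i$.
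Since $4$ divides $n-1$, we have $\zeta^2=1$.
Let $V^\pm$ be the eigenspaces of $\zeta$ in $V$.
Each $\psi\in V^+\oplus iV^-$ satisfies $\bar\psi=\zeta\psi$,
and hence $\overline{P(\psi)}=\zeta P(\psi)$.
This means that $P(\psi)=c\tau+i\sum_jc_jf_j$ with real $c,c_j$.
Then $0=\eta(P,P)=-c^2-\sum_jc_j^2$.
So $P$ vanishes on a real form of $V\otimes\Cnum$,
and therefore $P\equiv0$, a contradiction.

\subsection{Dimensions $n=7,8$ and $n\geq11$}
Call a finite set $X\subset\mathbb F_2^N$ \emph{balanced}
if every polynomial of degree at most $2$ sums to zero over $X$.
An affine $3$-dimensional subspace is balanced and has $8$ points.
Symmetric differences and translates of balanced sets are balanced.

Given a balanced set $X$ with at least two points, enlarge $N$.
The affine $3$-space spanned by two points of $X$ and two new coordinate directions
meets $X$ in exactly two points.
The one spanned by one point of $X$ and three new directions
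meets $X$ in exactly one point.
Taking symmetric differences increases $|X|$ by $4$ and by $6$, respectively.
So there are balanced sets of size $8$ and of every even size $\geq12$.
If we translate such a set to contain the origin and then delete the origin,
the sums of the monomials $x_i$ and $x_ix_j$ remain zero.

Thus, for $n=7,8$ and $n\geq11$, there is a set $X$ of $n$ distinct points
on which all $x_i$ and $x_ix_j$ sum to zero.
The subsets $I_i=\{x\in X:x_i=1\}$ have even size,
have even pairwise intersections, and separate the points of $X$.

Index an orthonormal basis $f_x$ of $\Cnum^n$ by $x\in X$,
and form the Clifford products $g_i=\prod_{x\in I_i}f_x\in\Spin(n,\Cnum)$.
These elements have finite order,
and they commute because each $|I_i\cap I_j|$ is even.
The element $g_i$ multiplies $f_x$ by $(-1)^{x_i}$.
Since the points of $X$ are distinct,
every common eigenvector of the $g_i$ in $\Cnum^n$ is a multiple of some $f_x$.
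In particular it is not null.

Choose coordinates on $V\otimes\Cnum$ in which all $g_i$ are diagonal,
and expand $P=\sum_\mu c_\mu\psi^\mu$ in monomials.
By equivariance, each nonzero coefficient $c_\mu\in\Cnum^n$
is a common eigenvector of the $g_i$.
Let $\psi^\mu$ be the lexicographically largest monomial that occurs.
The coefficient of $\psi^{2\mu}$ in $\eta(P,P)$ is $\eta(c_\mu,c_\mu)\neq0$,
which is again a contradiction.

The two ranges together contain every $n\geq3$ except $3,4,6,10$.
This gives the last result.

\begin{thm}\label{substitution}
For $n\geq3$, a covariant Cole--Hopf substitution \eqref{Q}
that is rational or analytic near the origin exists if and only if $n=3,4,6,10$.
\end{thm}

Some regularity of $Q$ is necessary.
In any dimension, take a timelike $\psi\in\Mink$,
and suppose the component $\chi$ of $\psi_x$ orthogonal to $\psi$ is nonzero.
Then $\psi+(-\eta(\psi,\psi)/\eta(\chi,\chi))^{1/2}\chi$
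is null and equivariant, but it has branch points.

\section{Conclusion}
\label{conclude}

Null curves give multi-component Burgers hierarchies in every dimension
once a null direction is fixed.
Within the classes of flows and substitutions defined above,
Lorentz invariant hierarchies occur for $n=3$ without extra data,
for $n=4,6,10$ with a spinor frame, and for no other $n\geq3$.
Three questions lie outside these classes.

Firstly, \thmref{classification} assumes that the leading matrix is the identity.
For $n=4,6$ there are also the invariant flows $\psi_t=\psi_{xx}c$, $c\in\Anum$,
which are of Schr\"odinger type when $c$ is imaginary.
A classification for general leading matrices is not attempted here.

Secondly, \thmref{unframed} does not exclude linearizable flows of higher order
that are singular at straight null lines.

Lastly, the same problem can be posed in de~Sitter and anti-de~Sitter space,
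where curvature terms enter the structure equations.

\end{document}
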